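\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\vf}{\varphi}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathsf{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\ovl}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title{Decomposing torsion forms without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Archita and Becher proved that torsion quadratic forms are orthogonal sums of binary torsion forms over any real field of transcendence degree $1$ over a hereditarily pythagorean field. We give a short elementary proof, in which an explicit inequality replaces their local-global principle. The method also applies to real fields of transcendence degree $1$ over $\qq$.

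\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12D15, 12J10
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a \emph{real} field, that is, a field which admits an ordering. An element of $F$ is \emph{totally positive} if it is positive at every ordering. By Artin's Theorem, these elements are the nonzero sums of squares.

A regular quadratic form over $F$ is a \emph{torsion form} if its class in the Witt group has finite order. The torsion forms of dimension $2$, or \emph{binary} torsion forms, are the forms $\la c,-ct\ra$ with $c\in\mg{F}$ and $t$ totally positive. Here $c$ can be taken to be any nonzero value of the form. Following Arason and Pfister \cite{AP77}, we call an orthogonal sum of binary torsion forms \emph{strongly balanced}. They showed that all torsion forms over $K(X)$ are strongly balanced when $K$ is a real number field, and that this fails over $\qq(X,Y)$.

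A field is \emph{pythagorean} if its squares are closed under addition. A real field is \emph{hereditarily pythagorean} if this holds in each of its finite real extensions. The following statement was conjectured in \cite[Conjecture 4.4]{Bec06} and recently proved by Archita and Becher \cite{AB26}.

\begin{thm*}
If $F$ is a real field of transcendence degree $1$ over a hereditarily pythagorean field $K$, then all torsion forms over $F$ are strongly balanced.
\end{thm*}

The proof in \cite{AB26} rests on Mehmeti's local-global principle \cite{Meh19}, which comes from patching on Berkovich curves, in the version of \cite{BDGMZ23}. That principle is extended to infinite-dimensional spaces and applied in an induction on the rank of a henselian valuation. Br\"ocker's structure theorem \cite{Bro76} then leads to base fields for which one can use a theorem from \cite{BDGMZ23} on the third power of the fundamental ideal, together with a bound from \cite{Bec06}.

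The proof in this article uses none of these results. As in \cite{AP77}, the problem is first reduced to showing that certain $3$-dimensional forms represent a totally positive element (Section~\ref{S:red}). Such a form divides the orderings of $F$ into three sets, and we consider the sum $B$ of the three rings of elements bounded on these sets. If every totally positive element is a unit of $B$ up to a square, then the desired representation can be written down (Section~\ref{S:bounded}). The hypotheses on $F/K$ serve only to check this condition (Section~\ref{S:hp}). The theorem is obtained as Theorem~\ref{main}, together with its formulation in \cite[Theorem 5.6]{AB26}. We do not recover the results of \cite{AB26} on general henselian base fields. Section~\ref{S:Q}, which is not needed for the theorem, adapts the method to the base field $\qq$ and thereby answers \cite[Question 2.12]{AB26}.

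Only textbook facts on quadratic forms, orderings and valuations are assumed; they can be found in \cite{Lam05} and \cite{EP05}.

\section{Weakly isotropic forms and binary subforms}\label{S:red}

Throughout, $F$ is a real field and quadratic forms are regular. We write $\D(\vf)$ for the set of nonzero values of a form $\vf$, and we count the form of dimension $0$ as strongly balanced. A form $\vf$ is \emph{weakly isotropic} if some multiple $\vf\perp\ldots\perp\vf$ is isotropic. The invariant $w(F)$ of \cite{Bec06} is the supremum of the dimensions of the weakly isotropic forms over $F$ having no proper weakly isotropic subform.

We consider the following condition on $F$.
\begin{itemize}
\item[$(\ast)$] For all $x\in F\setminus\{0,1\}$ and all totally positive $s_1,s_2,s_3\in F$, the form $\la xs_1,\,(1-x)s_2,\,x(x-1)s_3\ra$ represents a totally positive element.
\end{itemize}
The reduction to this condition is a version of \cite[Satz 4]{AP77}; see also \cite[Cor.~2.5]{AB26}. We include a proof.

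\begin{prop}\label{split}
Assume $(\ast)$. Let $\vf$ be a strongly balanced form over $F$ and $c\in\D(\vf)$. Then $\vf\simeq\la c,-ct\ra\perp\psi$ with $t$ totally positive and $\psi$ strongly balanced.
\end{prop}
\begin{proof}
Write $\vf\simeq\beta_1\perp\ldots\perp\beta_n$ with binary torsion forms $\beta_i$ and $c=c_1+\dots+c_r$ with $r\leq n$ and $c_i\in\D(\beta_i)$, making all choices so that $r$ is minimal. We have to show that $r=1$.

Suppose that $r\geq 2$. Then $d=c_1+c_2$ is nonzero, by minimality. Set $x=c_1/d$ and write $\beta_i\simeq\la c_i,-c_it_i\ra$ with $t_i$ totally positive for $i=1,2$. As $\la x,1-x\ra\simeq\la 1,x(1-x)\ra$, we have
$$d^{-1}(\beta_1\perp\beta_2)\simeq\la 1\ra\perp-\la xt_1,\,(1-x)t_2,\,x(x-1)\ra\,.$$
Hence $(\ast)$ yields that $\beta_1\perp\beta_2\simeq\la d,-dt\ra\perp\beta$ for a totally positive element $t$ and a binary form $\beta$, which is necessarily torsion. Since $c=d+c_3+\dots+c_r$, this contradicts the minimality of $r$.
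\end{proof}

\begin{prop}[Arason-Pfister]\label{reduction}
Assume $(\ast)$. Then every weakly isotropic form over $F$ has a binary torsion subform. In particular, $w(F)=2$ and all torsion forms over $F$ are strongly balanced.
\end{prop}
\begin{proof}
We first show by induction on $n\geq 1$ that, in a strongly balanced form $(V,q)$ of dimension $2n$, every anisotropic subspace $U$ with $\dim(U)>n$ has a binary torsion subform. This is clear if $U=V$, and hence if $n=1$. Otherwise choose $u\in U^\perp$ with $q(u)\neq 0$. By Proposition~\ref{split} for $c=q(u)$ and Witt cancellation, $u^\perp$ contains a strongly balanced subspace $V'$ of dimension $2n-2$. As $U\subseteq u^\perp$ and $V'$ is a hyperplane in $u^\perp$, we have $\dim(U\cap V')>n-1$. So the induction hypothesis applies to $U\cap V'$ in $V'$.

Now let $\vf$ be weakly isotropic. Since the hyperbolic plane is torsion, we may assume that $\vf$ is anisotropic. It has a subform $\la a_0,\dots,a_n\ra$ such that $a_0+a_1t_1+\dots+a_nt_n=0$ with $t_1,\dots,t_n$ totally positive. This $(n+1)$-dimensional form embeds into
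$$\la a_1,-a_1t_1\ra\perp\ldots\perp\la a_n,-a_nt_n\ra\,,$$
so it has a binary torsion subform by the first part.

As $F$ is real, it follows that $w(F)=2$. A torsion form of positive dimension is weakly isotropic, so it splits off a binary torsion form, and the complement is again torsion. The last claim follows by induction.
\end{proof}

\section{Orderings and bounded elements}\label{S:bounded}

We fix $x\in F\setminus\{0,1\}$ and set
$$e_1=x\,,\qquad e_2=1-x\,,\qquad e_3=x(x-1)\,.$$
For $j\in\{1,2,3\}$, let $\mc{X}_j$ be the set of orderings of $F$ at which $e_j<0$. These sets are given by $x<0$, by $x>1$ and by $0<x<1$, respectively, so every ordering lies in exactly one of them. Inspecting the three cases, we find that
\begin{equation}\label{smallest}
0<-e_j<e_k\quad\text{on $\mc{X}_j$, for $k\neq j$.}
\end{equation}
Hence $e=e_1+e_2+e_3$ exceeds $|e_1|$, $|e_2|$ and $|e_3|$ at every ordering. The elements $p_j=e_j/e$ therefore satisfy
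\begin{equation}\label{partition}
p_1+p_2+p_3=1\qquad\text{and}\qquad -1<p_j<0\quad\text{on $\mc{X}_j$.}
\end{equation}

Let $B_j$ be the subring of $F$ consisting of the elements $f$ for which there exists $C\in\nat$ with $|f|\leq C$ at all orderings in $\mc{X}_j$. (Thus $B_j=F$ if $\mc{X}_j=\emptyset$.) We set
$$B=B_1+B_2+B_3\,.$$
The rings $B_j$ are relative versions of the real holomorphy ring, for which see \cite{Bec82}. The argument for part $(a)$ below goes back to Dress \cite{Dre65}. Given a valuation $v$ on $F$, we write $Fv$ for its residue field and $\ovl{f}$ for the residue of an element $f$ with $v(f)\geq 0$.

\begin{prop}\label{local}
The set $B$ is a subring of $F$. For every maximal ideal $\mfp$ of $B$, the following hold.
\begin{enumerate}
\item[$(a)$] The localization $B_\mfp$ is the ring of a valuation $v$ on $F$, and $Fv$ is real.
\item[$(b)$] If none of $e_1,e_2,e_3$ is a square in $F$, then they are units of $B_\mfp$ and none of $\ovl{e}_1,\ovl{e}_2,\ovl{e}_3$ is a square in $Fv$.
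\end{enumerate}
\end{prop}
\begin{proof}
For nonzero $f\in B_i$ and $g\in B_j$, the element $h=fg/(f^2+g^2)$ satisfies $|h|\leq 1$ at all orderings, so $fg=hf^2+hg^2\in B_i+B_j$. Hence $B$ is a ring.

$(a)$ For $f\in\mg{F}$, the ring $B$ contains
$$\frac{1}{1+f^2}\,,\qquad\frac{f}{1+f^2}\,,\qquad\frac{f^2}{1+f^2}\,.$$
The outer two have sum $1$, so one of them is a unit of $B_\mfp$. Dividing the middle one by it, we obtain that $f\in B_\mfp$ or $f^{-1}\in B_\mfp$. Thus $B_\mfp$ is a valuation ring of $F$. Its residue field is real because $(1+s)^{-1}\in B$ for every sum of squares $s$ in $F$.

$(b)$ For any $f\in F$, we have $e_j\neq f^2$, and $0<e_j/(e_j-f^2)\leq 1$ on $\mc{X}_j$. So this quotient lies in $B$, which gives
\begin{equation}\label{nonsquare}
v(e_j-f^2)\leq v(e_j)\quad\text{for all $f\in F$ and $j\in\{1,2,3\}$.}
\end{equation}
Taking $(j,f)=(3,x)$, $(2,1)$ and $(1,1)$ excludes $v(x)<0$, $v(x)>0$ and $v(1-x)>0$, respectively. Hence $v(e_j)=0$ for each $j$, and now \eqref{nonsquare} says that $\ovl{e}_j$ is not a square.
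\end{proof}

\begin{prop}\label{positive}
Let $s_1,s_2,s_3$ be totally positive units of $B$. Then the form $\la e_1s_1,e_2s_2,e_3s_3\ra$ over $F$ represents a totally positive element.
\end{prop}
\begin{proof}
The element $\sigma=\sum_{i,k=1}^3s_i/s_k$ lies in $B$, so $\sigma=b_1+b_2+b_3$ with $b_j\in B_j$. Choose $C\in\nat$ such that $1+b_j^2\leq C$ on $\mc{X}_j$ for each $j$, and then $N\in\nat$ with $(4/3)^{2N}>9C^2$. We set
$$y_j=b_j^2+(1+p_j)^{2N}$$
and claim that $e_1s_1y_1^2+e_2s_2y_2^2+e_3s_3y_3^2$ is totally positive.

Fix an ordering of $F$, say in $\mc{X}_j$. By \eqref{partition}, we have $0<y_j\leq C$. Let $y_k$ be the largest of $y_1,y_2,y_3$. Some $b_i$ is at least $\sigma/3$, and $\sigma\geq 1$, so $y_k\geq\sigma/9$. Some $p_i$ is at least $1/3$, so also $y_k>9C^2$. Multiplying these two bounds gives
$$s_ky_k^2>s_k\sigma C^2\geq s_jy_j^2\,.$$
In particular $k\neq j$, and by \eqref{smallest} we obtain that $e_ks_ky_k^2+e_js_jy_j^2>0$. The remaining summand is nonnegative, which proves the claim.
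\end{proof}

\section{Hereditarily pythagorean base fields}\label{S:hp}

For a valuation $v$ on an extension of a field $K$, we denote by $Kv$ the residue field of $v|_K$. Recall that a field carrying a valuation $v$ with real residue field is itself real, and that in this case
\begin{equation}\label{sos}
v(f_1^2+\dots+f_r^2)=2\min\{v(f_1),\dots,v(f_r)\}\,.
\end{equation}

The next statement is all that we need about hereditarily pythagorean fields. It belongs to their classical theory (see \cite{Bro76} and \cite[Chap.~III]{Bec78}), and it follows directly from the definition.

\begin{prop}\label{trichotomy}
Let $K$ be hereditarily pythagorean, $v$ a valuation on $K$ and $\ell$ a finite real extension of $Kv$. For every $\xi\in\ell$, one of $\xi$, $1-\xi$ and $\xi(\xi-1)$ is a square in $\ell$.
\end{prop}
\begin{proof}
Lift the minimal polynomial of a primitive element of $\ell/Kv$ to a monic polynomial over the valuation ring of $v$. Adjoin one of its roots to $K$ to obtain a field $L$, and extend $v$ to $L$. Then $\ell$ embeds into $Lv$ over $Kv$, and $[Lv:Kv]\leq[L:K]\leq[\ell:Kv]$, so $Lv\simeq\ell$. Hence $L$ is real and thus pythagorean, and this property passes to its residue field. This shows that every finite real extension of $Kv$ is pythagorean.

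Suppose that $\xi$ is not a square in $\ell$. Then it is not a sum of squares, so it is negative at some ordering of $\ell$. Hence $\ell(\sqrt{-\xi})$ is real, and therefore pythagorean. In this field $1-\xi=1+(\sqrt{-\xi})^2$ is thus a square. It follows that $1-\xi$ or $-\xi(1-\xi)$ is a square in $\ell$.
\end{proof}

The transcendence degree enters through a substitution which is familiar from the proof that Kronecker function rings are B\'ezout domains; see e.g.~\cite{HK03}.

\begin{prop}\label{gcd}
Let $F/K$ be an extension of transcendence degree $1$ and $x\in F$. Let $\mc{V}$ be a nonempty set of valuations $v$ on $F$ such that $v(x)=0$ and $\ovl{x}$ is transcendental over $Kv$. For any $f_1,\dots,f_r\in\mg{F}$, there exists $h\in\mg{F}$ with $v(h)=\min\{v(f_1),\dots,v(f_r)\}$ for all $v\in\mc{V}$.
\end{prop}
\begin{proof}
By induction and scaling, it suffices to treat two elements $1$ and $f$. Choose a nonzero polynomial $P\in K[X,Y]$ with $P(x,f)=0$ and an integer $n>\deg_X(P)$. We show that $h=f-x^n$ is as desired.

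Suppose that $v(h)\neq\min\{0,v(f)\}$ for some $v\in\mc{V}$. Then $v(f)=0$ and $\ovl{f}=\ovl{x}^{\,n}$. Dividing $P$ by a coefficient of least value and taking residues, we obtain a nonzero polynomial $Q\in Kv[X,Y]$ with $\deg_X(Q)<n$ and $Q(\ovl{x},\ovl{x}^{\,n})=0$. The substitution $Y=X^n$ sends distinct monomials of $Q$ to distinct powers of $X$, so $Q(X,X^n)\neq 0$. This contradicts the transcendence of $\ovl{x}$.
\end{proof}

\begin{thm}[Archita-Becher]\label{main}
Let $F$ be a real field of transcendence degree $1$ over a hereditarily pythagorean field $K$. Then $w(F)=2$, and all torsion forms over $F$ are strongly balanced.
\end{thm}
\begin{proof}
By Proposition~\ref{reduction}, it suffices to verify $(\ast)$. Let $x,s_1,s_2,s_3$ be given as there, and use the notation of Section~\ref{S:bounded}. If some $e_j$ is a square in $F$, then $e_js_j$ is totally positive, and we are done. So assume that this is not the case.

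Let $\mc{V}$ be the set of valuations attached to the maximal ideals of $B$ by Proposition~\ref{local}. For $v\in\mc{V}$, that proposition shows that $v(x)=0$ and that $Kv(\ovl{x})$ is a real field in which none of $\ovl{x}$, $1-\ovl{x}$ and $\ovl{x}(\ovl{x}-1)$ is a square. By Proposition~\ref{trichotomy}, $\ovl{x}$ is transcendental over $Kv$.

Each $s_j$ is a sum of squares. Hence Proposition~\ref{gcd} and \eqref{sos} provide $h_j\in\mg{F}$ with $v(s_j)=2v(h_j)$ for all $v\in\mc{V}$. Then $s_j/h_j^2$ is a unit in the localization of $B$ at every maximal ideal. Since $B$ is the intersection of these localizations, it is a unit of $B$. Replacing $s_j$ by $s_j/h_j^2$ does not change the form $\la e_1s_1,e_2s_2,e_3s_3\ra$ up to isometry, so Proposition~\ref{positive} finishes the proof.
\end{proof}

\section{Function fields over number fields}\label{S:Q}

Over $\qq$, Proposition~\ref{trichotomy} is not available, but a variant of the inequality in Proposition~\ref{positive} still applies. This extends \cite[Satz 5]{AP77} from rational function fields to arbitrary function fields in one variable over a number field.

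\begin{thm}
Let $F$ be a real field of transcendence degree $1$ over $\qq$. Then $w(F)=2$, and all torsion forms over $F$ are strongly balanced.
\end{thm}
\begin{proof}
We again verify $(\ast)$ for given $x,s_1,s_2,s_3$, with the notation of Section~\ref{S:bounded}. For this we may assume that $F/\qq$ is finitely generated. Let $\mc{V}$ be the set of valuations on $F$ with real residue field, up to equivalence. They are trivial on $\qq$, so an element of $\mg{F}$ has nonzero value at only finitely many of them.

Consider a sum $s=f_1^2+\dots+f_r^2$ with $f_i\in\mg{F}$ and a finite set $S\subseteq\mc{V}$. As $\qq^r$ is not a finite union of proper subspaces, some $\qq$-linear combination $h\neq 0$ of the $f_i$ satisfies $v(h)=\min_iv(f_i)$ for all $v\in S$. Scale its coefficients so that their squares have sum at most $1$. Then $h^2/s\leq 1$ at all orderings, by the Cauchy-Schwarz inequality. Moreover, $h^2/s$ lies in the square class of $s$ and has value $0$ at all $v\in S$, by \eqref{sos}.

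Set $s_0=p_1p_2p_3$. Modifying $s_1,s_2,s_3$ in this way one after the other, we achieve that they are at most $1$ at all orderings and that, for each $v\in\mc{V}$, at most one of $s_0,s_1,s_2,s_3$ has nonzero value.

Fix an ordering of $F$, say in $\mc{X}_j$. The convex hull of $\qq$ in $F$ is the ring of a valuation in $\mc{V}$, and it contains all $p_i$ and $s_i$. Some product $p_ks_k$ is a positive unit of this ring. Indeed, if $s_0$ is a unit, take $k\neq j$ such that $s_k$ is a unit, and otherwise take $k$ with $p_k\geq 1/3$. Thus $\max_k(p_ks_k)>1/n$ for some integer $n\geq 1$. This is an open condition on the ordering, and the space of orderings is compact, so one value of $n$ serves for all orderings.

Choose $N\in\nat$ with $(1+1/n)^{2N}>n$ and set $d=\sum_{i=1}^3p_is_i(1+p_i)^{2N}$. At any ordering, exactly one summand is negative, and it exceeds $-1$, by \eqref{partition}. For an index $k$ with $p_ks_k>1/n$ we have $p_k>1/n$, so the $k$th summand exceeds $1$. Hence $d$ is totally positive. So is $ed$, which is represented by $\la e_1s_1,e_2s_2,e_3s_3\ra$.
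\end{proof}

\end{document}
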